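\documentclass[11pt, reqno]{amsart}
\usepackage[a4paper, centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\pma}{\mathrm{pma}}
\newcommand{\cg}{\mathrm{cg}}
\newcommand{\crr}{\mathrm{crr}}

\begin{document}

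\title{Distributions and density theorems for Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find generators for the integral Lie algebra of the positive pro-unipotent subgroup of a Kac--Moody group under the action of its distribution algebra. We deduce that the minimal Kac--Moody group is dense in its Mathieu--Rousseau completion over every infinite field, for every generalized Cartan matrix.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, not necessarily symmetrizable, and let $k$ be a field. There are two basic ways to integrate the Kac--Moody algebra of $A$ over $k$. The minimal group $G(k)$ of Tits \cite{Tit87} is generated by a torus and by the root groups of the real roots. The maximal group $G^{\pma}(k)$, constructed by Mathieu \cite{Mat88,Mat89} and made explicit by Rousseau \cite{Rou16}, exponentiates the imaginary root spaces as well. It is a topological group containing $G(k)$, and it has an open subgroup $U(k)$, where $U$ is a pro-unipotent group scheme over $\Z$. In untwisted affine type, the two groups are central extensions of the points of a Chevalley group over $k[t,t^{-1}]$ and over $k(\!(t)\!)$.

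It is customary to call $G^{\pma}(k)$ the Mathieu--Rousseau completion of $G(k)$, but nothing in its construction guarantees that $G(k)$ is dense. Deciding when this happens is the density problem, raised in \cite[6.10]{Rou16} and pursued in \cite{Mar14,Mar19}. We solve it for all infinite fields. Put $M_A=\max_{i\neq j}|a_{ij}|$, with $M_A=0$ in rank $1$. Rings of coefficients are commutative, and a residue field always means the quotient by a maximal ideal.

\begin{theorem}\label{thm_intro_density}
If $k$ is an infinite field, then $G(k)$ is dense in $G^{\pma}(k)$. More generally, if a ring $R$ has no finite residue field of characteristic at most $M_A$, then the simple root groups generate a dense subgroup of $U(R)$.
\end{theorem}

Rousseau proved density for fields of characteristic $0$ or $p>M_A$, see \cite[6.11]{Rou16}, and gave a counterexample over $\F_2$, see \cite[6.10]{Rou16}. Marquis produced further counterexamples in \cite[Corollary F]{Mar14}, and then showed in \cite[Proposition B]{Mar19} that density fails over $\F_q$ whenever $|a_{ij}|\geq q+1$ and $|a_{ji}|\geq 2$ for some $i\neq j$. On the positive side, Rousseau's range is still the one recorded in the survey \cite{Mar23}. This left open the infinite fields of characteristic $0<p\leq M_A$, among them the local fields $\F_q(\!(t)\!)$.

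Rousseau argues by induction on the height of roots, using that the Lie algebra of $U$ is generated by the simple root vectors. For $p\leq M_A$, two difficulties appear: (i) the simple root vectors no longer generate the Lie algebra; (ii) although the simple root groups do generate every algebraic quotient of $U$ as an algebraic group, which takes care of algebraically closed fields, this says little about rational points. For instance, the subgroups $\{(s,0)\}$ and $\{(s,s^p)\}$ generate $\mathbb{G}_{\mathrm a}^2$, whereas their $k$-points only generate $k\times k^p$.

We deal with (i) by letting the whole distribution algebra of $U$ act on the Lie algebra. We show that the simple root vectors generate the Lie algebra as a module for this action, already over $\Z$. The proof is a dimension count in the Steinberg module, whose only deep input is the character formula of Kumar \cite{Kum87} and Mathieu \cite{Mat88} in characteristic $0$. As for (ii), the divided powers of the adjoint action all occur together when one conjugates by a root element, and they must be pulled apart inside the abstract group. We regard the first obstruction to density as a module over the ring spanned by the scaling endomorphisms of $U(R)$, and localize it. If the residue fields are large, each localization detects a single ray of roots, and hence a single divided power.

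There are two other standard completions of $G(k)$. The group $G^{\cg}(k)$, which goes back to Carbone--Garland \cite{CG03}, comes from the action on a highest weight module. The group $G^{\crr}(k)$ of R\'emy--Ronan \cite{RR06} and Caprace--R\'emy \cite{CR09} comes from the action on the building. Rousseau \cite[6.3]{Rou16} constructed continuous homomorphisms
\begin{equation}\label{eq_comparison}
\overline{G(k)}\longrightarrow G^{\cg}(k)\longrightarrow G^{\crr}(k),
\end{equation}
where the closure is taken in $G^{\pma}(k)$.

\begin{theorem}\label{thm_intro_comparison}
Let $k_0$ be a prime field. There is a closed subgroup scheme $N\subset U_{k_0}$, whose coordinate ring is a polynomial ring, such that for every infinite field $k\supset k_0$ the maps \eqref{eq_comparison} induce isomorphisms of topological groups
\[
G^{\pma}(k)/N(k)\simeq G^{\cg}(k)\simeq G^{\crr}(k).
\]
\end{theorem}

The maps \eqref{eq_comparison} were known to be surjective for finite $k$. They were known to be isomorphisms under a simplicity hypothesis on the Lie algebra, which holds in characteristic $0$ for symmetrizable $A$, see \cite[6.3 and 6.7]{Rou16}. Theorem \ref{thm_intro_comparison} shows that, over infinite fields, the Gabber--Kac simplicity problem \cite[Problem 1]{Mar19} is the only remaining obstruction to identifying the three completions, and that its answer depends only on $A$ and the characteristic.

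We do not decide whether $N$ is trivial in positive characteristic. Nor do we classify the finite fields of characteristic at most $M_A$ for which density holds. For those fields we only obtain generation up to a bounded height, see Theorem \ref{thm_density}.

\section{Kac--Moody groups}

\subsection{Pro-unipotent groups}
Let $Q_+$ be the free commutative monoid on the simple roots $\alpha_i$, $i\in I$. We write $\gamma=\sum\gamma_i\alpha_i$ and $\hgt\gamma=\sum\gamma_i$. Let $\fn_\Q$ be the Lie algebra over $\Q$ with generators $e_i$ and relations $\ad(e_i)^{1-a_{ij}}e_j=0$ for $i\neq j$. It is the positive part of the Kac--Moody algebra of $A$, which we define by the Serre presentation, as in \cite{Kum02,Rou16}. Its enveloping algebra $\D_\Q$ is graded by $Q_+$.

Let $\D\subset\D_\Q$ be the subring generated by the divided powers $e_i^{(m)}=e_i^m/m!$. This is a graded Hopf algebra, and each $\D_\gamma$ is a lattice in $\D_{\Q,\gamma}$. The Lie ring $\fn=\fn_\Q\cap\D$ is a graded direct summand of the abelian group $\D$. We write $\fn_n$ for the sum of the $\fn_\gamma$ with $\hgt\gamma=n$, so that $\fn_1=\bigoplus\Z e_i$. The operators
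\[
\ad(e_i)^{(m)}\colon y\longmapsto\frac{\ad(e_i)^my}{m!}=\sum_{a+b=m}(-1)^b\,e_i^{(a)}\,y\,e_i^{(b)}
\]
preserve both $\D$ and $\fn$. By the Serre relations and the Leibniz rule, any given $y$ is killed by all but finitely many of them.

For a ring $R$, we define $U(R)$ as the group of group-like elements
\[
g=\sum_{\gamma\in Q_+}g_\gamma\in\prod_{\gamma\in Q_+}\D_\gamma\otimes R,\qquad g_0=1.
\]
The functor $U$ is represented by the graded dual $\OO=\bigoplus_\gamma\D_\gamma^\vee$, and we refer to $\D$ as its distribution algebra. It is denoted by $\mathfrak{U}^{ma+}$ in \cite{Rou16,Mar18}. Let $U_n(R)$ be the normal subgroup of those $g$ with $g_\gamma=0$ for $0<\hgt\gamma<n$. These subgroups define a complete group topology on $U(R)$, and $U_n(R)/U_{n+1}(R)$ is central in $U(R)/U_{n+1}(R)$. We will use the following description of $U(R)$ by twisted exponentials.

\begin{proposition}[{\cite[\S2 and 3.2]{Rou16}, see also \cite[\S8.5]{Mar18}}]\label{prop_exp}
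For every $y\in\fn_\gamma$, there are elements $y^{[a]}\in\D_{a\gamma}$ with $y^{[0]}=1$ and $y^{[1]}=y$, such that
\[
\exp_y(r):=\sum_{a\geq0}r^ay^{[a]}
\]
lies in $U(R)$ for every ring $R$ and every $r\in R$. If $y$ runs through a homogeneous basis of $\fn$, ordered by increasing height, then every element of $U(R)$ can be written uniquely as $\prod_y\exp_y(r_y)$ with $r_y\in R$.
\end{proposition}

We fix such a sequence for each homogeneous $y$, taking $\exp_0(r)=1$. The proposition shows that taking the components of height $n$ gives an isomorphism
\begin{equation}\label{eq_graded}
U_n(R)/U_{n+1}(R)\simeq\fn_n\otimes R.
\end{equation}
The simple root groups consist of the elements $x_i(r)=\sum_m r^me_i^{(m)}$, and we let $E(R)\subset U(R)$ be the subgroup that they generate. Note that
\begin{equation}\label{eq_conj}
x_i(r)\,y\,x_i(-r)=\sum_{m\geq 0}r^m\ad(e_i)^{(m)}y\qquad\text{for }y\in\D\otimes R.
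\end{equation}

\subsection{A rank $2$ example}\label{sec_example}
The following computation, which is in the spirit of the counterexamples in \cite[6.10]{Rou16} and \cite{Mar19}, shows how the size of the field enters. Let $I=\{1,2\}$ and $d=|a_{12}|\geq1$, and put $y_m=\ad(e_1)^{(m)}e_2$ for $0\leq m\leq d$. There is no Serre relation in degree $\alpha_2+m\alpha_1$, so the monomials $e_1^{(a)}e_2e_1^{(m-a)}$ form a basis of $\D$ in that degree. Hence $y_m$ is a basis of $\fn_{\alpha_2+m\alpha_1}$. Since $[e_1,y_{m-1}]=my_m$, the Lie algebra $\fn\otimes\F_p$ is not generated by $e_1$ and $e_2$ if $p\leq d$.

Now let $k$ be a field. The components of $g\in U(k)$ whose degrees are multiples of $\alpha_1$ add up to an element $x_1(s)$. Let $U'\subset U(k)$ be the open subgroup where $s=0$. Taking the components of degrees $\alpha_2+m\alpha_1$, for $0\leq m\leq d$, defines a homomorphism from $U'$ to a vector space. Its kernel is open, and its image contains $\bigoplus_m ky_m$ by Proposition \ref{prop_exp}. On the other hand, $E(k)\cap U'$ is generated by the elements $x_1(s)x_2(r)x_1(-s)$, which map to
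\[
r\,(y_0+sy_1+\dots+s^dy_d).
\]
These vectors span $\bigoplus_m ky_m$ if and only if $\#k>d$. Thus an infinite field reaches the directions that Lie brackets miss, whereas $E(\F_q)$ is not dense in $U(\F_q)$ if $q\leq d$.

\subsection{Density}
We will prove the following quantitative statement.

\begin{theorem}\label{thm_density}
Let $n\geq1$, and let $R$ be a ring all of whose residue fields of characteristic $0<p\leq M_A$ have more than $n^2$ elements. Then $U(R)=E(R)\,U_{n+1}(R)$.
\end{theorem}

The proof is given in Subsection \ref{sec_proof}. In the remainder of this section we derive its consequences.

For a field $k$, let $G(k)$ be the simply connected minimal Kac--Moody group, and let $U^+(k)$ be the subgroup generated by all positive real root groups. We use the following facts from \cite[\S3]{Rou16}. The topological group $G^{\pma}(k)$ contains $G(k)$ as a subgroup and $U(k)$ as an open subgroup, and
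\begin{equation}\label{eq_pma}
G^{\pma}(k)=G(k)\,U(k),\qquad G(k)\cap U(k)=U^+(k).
\end{equation}
Moreover, the inclusion identifies the positive building of $G(k)$ with the building of $G^{\pma}(k)$.

\begin{proof}[Proof of Theorem \ref{thm_intro_density}]
A ring as in the statement satisfies the hypothesis of Theorem \ref{thm_density} for every $n$, so $E(R)$ is dense in $U(R)$. If $R=k$ is an infinite field, then $E(k)\subset G(k)$, and we conclude by \eqref{eq_pma}.
\end{proof}

Allowing rings of coefficients gives formulas of bounded length. It also leads to an exact condition when $A$ varies.

\begin{corollary}
Let $k$ be an infinite field and $n\geq1$. There are indices $i_1,\dots,i_s\in I$ and functions $P_1,\dots,P_s\in\OO\otimes k$ such that
\[
g\equiv x_{i_1}(P_1(g))\cdots x_{i_s}(P_s(g))\mod U_{n+1}(R)
\]
for every $k$-algebra $R$ and every $g\in U(R)$.
\end{corollary}

\begin{proof}
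Apply Theorem \ref{thm_density} to the universal element of $U(\OO\otimes k)$, and specialize.
\end{proof}

\begin{corollary}
For a ring $R$, the group $E(R)$ is dense in $U(R)$ for every generalized Cartan matrix if and only if $R$ has no finite residue field.
\end{corollary}

\begin{proof}
The condition is sufficient by Theorem \ref{thm_intro_density}. If $R$ surjects onto $\F_q$, then the continuous map $U(R)\to U(\F_q)$ is surjective by Proposition \ref{prop_exp}, and it sends $E(R)$ to $E(\F_q)$. So density fails for the matrices of Subsection \ref{sec_example} with $d\geq q$.
\end{proof}

\subsection{Completions}
Fix an integrable highest weight module over $\Q$ for the Kac--Moody algebra of $A$, with regular dominant highest weight $\lambda$. It may be the irreducible one or the maximal one. Let $V$ be the lattice generated from a highest weight vector $v$ by the divided powers $f_i^{(m)}$ of the negative Chevalley generators. Let $V_{\leq n}$ be the sum of the weight spaces of weights $\lambda-\gamma$ with $\hgt\gamma\leq n$, which has finite rank. For a field $k$, the group $G^{\pma}(k)$ acts on $V\otimes k$, see \cite[\S3]{Rou16}. An element $g\in U(k)$ acts by the locally finite sum $\sum g_\gamma$, and thus unipotently on each $V_{\leq n}\otimes k$.

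We consider two further filtrations of $U(k)$ by normal subgroups. Let $F_n$ be the pointwise fixer of $V_{\leq n}\otimes k$, and let $F_n'$ be the fixer of all chambers at distance at most $n$ from the base chamber. Following \cite[6.1--6.3]{Rou16}, the groups $G^{\cg}(k)$ and $G^{\crr}(k)$ are the completions of $G(k)$ for the filtrations $U^+(k)\cap F_n$ and $U^+(k)\cap F_n'$, respectively. In each case, the completion of $U^+(k)$ is an open subgroup with coset space $G(k)/U^+(k)$.

\begin{lemma}\label{lem_filtrations}
If $k$ is infinite, then $(F_n)$ and $(F_n')$ define the same topology on $U(k)$.
\end{lemma}

\begin{proof}
Let $B\subset G(k)$ be the positive Borel subgroup. By the Bruhat decomposition and the regularity of $\lambda$, the stabilizer of the line $kv$ in $G(k)$ is $B$. Hence $gB\mapsto k\,gv$ is an injective and $U(k)$-equivariant map from chambers to lines in $V\otimes k$. A chamber at distance at most $n$ from the base chamber has the form $uwB$, with $u\in U^+(k)$ and $w$ an element of the Weyl group of length at most $n$. The corresponding lines all lie in a single $V_{\leq m}\otimes k$, whence $F_m\subset F_n'$.

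Conversely, the span of $G(k)v$ is stable under $\sum_m s^mf_i^{(m)}$ for all $s\in k$. As $k$ is infinite, it is stable under each $f_i^{(m)}$, and so it equals $V\otimes k$. Therefore $V_{\leq n}\otimes k$ lies in the sum of finitely many lines attached to chambers. For large $m$, every element of $F_m'$ preserves these lines, and fixes them pointwise by unipotence. This gives $F_m'\subset F_n$.
\end{proof}

Next, we define $N$. Let $k_0$ be a prime field, and grade $\OO\otimes k_0$ by height. The kernel of the action of $U_{k_0}$ on $V_{\leq n}\otimes k_0$ is cut out by the homogeneous ideal $J_n\subset\OO\otimes k_0$ generated by the matrix coefficients of positive degree. Let $J$ be the radical of $\bigcup_nJ_n$, and put
\[
N=\operatorname{Spec}\big((\OO\otimes k_0)/J\big).
\]
Since $k_0$ is perfect, $N$ is a subgroup scheme. Its coordinate ring is a reduced, commutative, connected graded Hopf algebra with finite-dimensional graded pieces. By Borel's theorem \cite[Theorem 7.11]{MM65}, applied after doubling the degrees, it is a tensor product of algebras with one homogeneous generator. Being reduced, it is a polynomial ring.

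\begin{lemma}\label{lem_kernel}
For every field $k\supset k_0$, we have $N(k)=\bigcap_nF_n$, and the filtrations $(F_n)$ and $(N(k)U_m(k))$ define the same topology on $U(k)$.
\end{lemma}

\begin{proof}
The first assertion holds by definition, and clearly $N(k)U_{n+1}(k)\subset F_n$. Fix $m$. The part $J_{<m}$ of $J$ in degrees less than $m$ is finite-dimensional, so it lies in the radical of some $J_n$. We claim that $F_n\subset N(k)U_m(k)$.

Regard $g\in F_n$ as an algebra homomorphism $\OO\otimes k_0\to k$. It kills $J_n$, and hence $J_{<m}$. Choose homogeneous elements $z_j\in\OO\otimes k_0$ that lift polynomial generators of the coordinate ring of $N$. There is a unique $h\in N(k)$ with $h(z_j)=g(z_j)$ for all $j$. Every homogeneous element of degree less than $m$ is a polynomial in the $z_j$ modulo $J_{<m}$, so $g$ and $h$ agree on it. In other words, $g_\gamma=h_\gamma$ for $\hgt\gamma<m$, and $h^{-1}g\in U_m(k)$.
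\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_intro_comparison}]
The second map in \eqref{eq_comparison} is an isomorphism by Lemma \ref{lem_filtrations}. By Theorem \ref{thm_intro_density}, the source of the first map is $G^{\pma}(k)$, and $U^+(k)$ surjects onto every $U(k)/F_n$. Lemma \ref{lem_kernel} now identifies the closure of $U^+(k)$ in $G^{\cg}(k)$ with
\[
\varprojlim_n U(k)/F_n=\varprojlim_m U(k)/N(k)U_m(k).
\]
Given an element of the last limit, we can inductively choose representatives $g^{(m)}$ with $g^{(m+1)}\in g^{(m)}U_m(k)$, and these converge in $U(k)$. Thus the limit is $U(k)/N(k)$ with its quotient topology. Finally, $G^{\pma}(k)\to G^{\cg}(k)$ induces a bijection between the coset spaces of the two open subgroups just compared, because both equal $G(k)/U^+(k)$, see \eqref{eq_pma}. It is therefore surjective and open with kernel $N(k)$.
\end{proof}

Recall from \cite{Mar19} that $G^{\pma}(k)$ is called Gabber--Kac simple if $U(k)$ acts faithfully on the building.

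\begin{corollary}
If $G^{\pma}(k)$ is Gabber--Kac simple for one field $k$, finite or not, then it is so for every infinite field of the same characteristic, and the three completions coincide over all these infinite fields.
\end{corollary}

\begin{proof}
The first half of the proof of Lemma \ref{lem_filtrations} works over any field, and shows that $N(k)$ acts trivially on the building. Hence $N(k)=1$. Since the coordinate ring of $N$ is a polynomial ring, this forces $N=1$. Now apply Lemmas \ref{lem_filtrations} and \ref{lem_kernel} and Theorem \ref{thm_intro_comparison}.
\end{proof}

\section{Distributions}

This section proves Theorem \ref{thm_density}. We first set up the localization that separates rays of roots. We then determine generators of $\fn$ under the adjoint action of $\D$, and finally combine the two.

\subsection{Preparations}
Let $R$ be a ring. The multiplicative monoid $R^I$ acts on $U(R)$ by the group endomorphisms
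\[
c\cdot g=\sum_\gamma c^\gamma g_\gamma,\qquad c^\gamma=\prod_ic_i^{\gamma_i}.
\]
This action preserves each $U_n(R)$. It also preserves $E(R)$, since $c\cdot x_i(r)=x_i(c_ir)$. Let $\Lambda=\Z[R^I]$ be the monoid ring. For $\gamma\in Q_+$, we let $\fp_\gamma$ be the kernel of the ring homomorphism
\[
\varphi_\gamma\colon\Lambda\to R,\qquad[c]\mapsto c^\gamma.
\]
Then $\Lambda$ acts on $\D_\gamma\otimes R$ through $\varphi_\gamma$, and \eqref{eq_graded} is $\Lambda$-linear. For a maximal ideal $\fm\subset\Lambda$ and $n\geq1$, we put
\[
\Psi_n(\fm)=\{\gamma\in Q_+: 0<\hgt\gamma\leq n\text{ and }\fp_\gamma\subset\fm\}.
\]

\begin{lemma}\label{lem_rays}
If $\Psi_n(\fm)$ contains two non-proportional elements, then $R$ has a residue field with at most $n^2$ elements and with the same characteristic as $\Lambda/\fm$.
\end{lemma}

\begin{proof}
Let $\gamma,\delta\in\Psi_n(\fm)$ and $i,j\in I$ satisfy $\gamma_j\delta_i\neq\gamma_i\delta_j$. The image of $\varphi_\delta$ contains $r^{\hgt\delta}$ for all $r\in R$, so $R$ is integral over its subring $\Lambda/\fp_\delta$. By lying over, there is a maximal ideal $\mathfrak{M}\subset R$ with $\varphi_\delta^{-1}(\mathfrak{M})=\fm$. In particular, $\Lambda/\fm$ embeds in $R/\mathfrak{M}$.

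Given $r\in R$, let $c\in R^I$ have entry $r^{\gamma_j}$ at $i$, and let $c'\in R^I$ have entry $r^{\gamma_i}$ at $j$, all remaining entries being $1$. Then $[c]-[c']\in\fp_\gamma\subset\fm$. Applying $\varphi_\delta$, we get
\[
r^{\gamma_j\delta_i}-r^{\gamma_i\delta_j}\in\mathfrak{M}.
\]
So every element of $R/\mathfrak{M}$ is a root of one nonzero polynomial of degree at most $n^2$.
\end{proof}

Let $\Xi\subset Q_+\smallsetminus\{0\}$ be closed under addition. We write $U_\Xi(R)$ for the set of $g\in U(R)$ such that $g_\gamma=0$ for all $\gamma\notin\Xi\cup\{0\}$. It is stable under products, and under inverses since $g^{-1}=\sum_m(1-g)^m$. Hence it is an $R^I$-stable subgroup.

\begin{lemma}\label{lem_vanishing}
Let $C$ be a $\Lambda_\fm$-module, and let $\chi\colon U(R)\to C$ be an $R^I$-equivariant group homomorphism that vanishes on $U_{n+1}(R)$. If $\Xi$ is disjoint from $\Psi_n(\fm)$, then $\chi$ vanishes on $U_\Xi(R)$.
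\end{lemma}

\begin{proof}
Put $H_j=U_\Xi(R)\cap U_j(R)$. We show that $\chi(H_j)=0$ by descending induction on $j$, the case $j=n+1$ being given. Let $1\leq j\leq n$ and assume that $\chi(H_{j+1})=0$. Then $\chi$ induces a $\Lambda$-linear map $H_j/H_{j+1}\to C$. By \eqref{eq_graded}, its source embeds in the sum of the $\fn_\gamma\otimes R$ over the finitely many $\gamma\in\Xi$ of height $j$. It is therefore killed by the product of the corresponding ideals $\fp_\gamma$. None of these lies in the prime ideal $\fm$, so their product contains an element outside $\fm$. That element acts invertibly on $C$, and the map is zero.
\end{proof}

\subsection{Generators of the Lie algebra}
For a $Q_+$-graded vector space $M$ with finite-dimensional pieces, we write $\ch M=\sum_\gamma\dim(M_\gamma)\,t^\gamma$. Let $W$ be the Weyl group, and let $\rho$ be a weight with $\rho(\alpha_i^\vee)=1$ for all $i$. The character formula for maximal integrable highest weight modules, which needs no symmetrizability, can be stated as follows after applying the Chevalley involution.

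\begin{theorem}[{\cite{Kum87,Mat88}, see also \cite[\S8.3]{Kum02}}]\label{thm_character}
For every dominant integral weight $\mu$, we have
\[
\ch\Big(\D_\Q\Big/\sum_i\D_\Q\,e_i^{\mu(\alpha_i^\vee)+1}\Big)=\frac{\sum_{w\in W}(-1)^{\ell(w)}\,t^{\mu+\rho-w(\mu+\rho)}}{\prod_{\gamma\neq 0}(1-t^\gamma)^{\operatorname{rk}\fn_\gamma}}.
\]
\end{theorem}

For a prime $p$, consider the Steinberg module $\St_\Q=\D_\Q/\sum_i\D_\Q e_i^p$, which is the case $\mu=(p-1)\rho$. For $\mu=0$, the theorem says that the numerator equals the denominator. Passing from $\mu=0$ to $\mu=(p-1)\rho$ replaces $t^\gamma$ by $t^{p\gamma}$ in the numerator. Hence
\begin{equation}\label{eq_steinberg}
\ch\St_\Q=\prod_{\gamma\neq0}\big(1+t^\gamma+\dots+t^{(p-1)\gamma}\big)^{\operatorname{rk}\fn_\gamma}.
\end{equation}
The right side is the character of the restricted enveloping algebra of $\fn\otimes\F_p$. In finite type, this coincidence belongs to the classical theory of the Steinberg module, see \cite[II.3.18]{Jan03}, and Mathieu studied the analogous modules for affine algebras in \cite{Mat96}. We use it to bound a subalgebra from below.

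\begin{proposition}\label{prop_generators}
The abelian group $\fn$ is spanned by the elements
\begin{equation}\label{eq_generators}
\ad(e_{i_1})^{(m_1)}\cdots\ad(e_{i_s})^{(m_s)}e_j,\qquad s\geq0,\quad m_1,\dots,m_s\geq1.
\end{equation}
\end{proposition}

\begin{proof}
Each $\fn_\gamma$ is finitely generated, so it suffices to prove this after tensoring with $k=\overline{\F}_p$, for every prime $p$. Let $\fl\subset\fn\otimes k\subset\D\otimes k$ be the graded subspace spanned by the elements \eqref{eq_generators}. Let $S\subset\D\otimes k$ be the unital subalgebra generated by $\fl$.

First, we bound $S$ from above. Let $\Gamma$ be the group of algebra automorphisms of $\D\otimes k$ generated by the conjugations \eqref{eq_conj} with $r\in k$. Since $k$ is infinite, a subspace is $\Gamma$-stable if and only if it is stable under all the $\ad(e_i)^{(m)}$. Hence $\fl$ is the span of the elements $\theta(e_j)$ with $\theta\in\Gamma$ and $j\in I$. We have
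\[
[\theta(e_j),\fl]=\theta([e_j,\fl])\subset\fl,\qquad\theta(e_j)^p=\theta\big(p!\,e_j^{(p)}\big)=0.
\]
The first relation shows that $\fl$ is a Lie subalgebra. By Jacobson's formula, $(y+z)^p-y^p-z^p$ is a Lie polynomial in $y$ and $z$, so the second relation shows that $\fl$ is stable under $p$-th powers. Thus $S$ is a quotient of the restricted enveloping algebra of $\fl$, and we have the coefficientwise inequality
\begin{equation}\label{eq_upper}
\ch S\leq\prod_{\gamma\neq0}\big(1+t^\gamma+\dots+t^{(p-1)\gamma}\big)^{\dim\fl_\gamma}.
\end{equation}

Next, we bound $S$ from below. Let $v\in\St_\Q$ be the class of $1$. Then $\D v$ is a lattice in each graded piece of $\St_\Q$, so $\St_k:=\D v\otimes k$ has the character \eqref{eq_steinberg}. We claim that $\St_k=Sv$. For $y\in S$, equation \eqref{eq_conj} gives
\[
e_i^{(m)}yv=\sum_{a+b=m}\big(\ad(e_i)^{(a)}y\big)\,e_i^{(b)}v.
\]
The algebra $S$ is $\Gamma$-stable, so it contains $\ad(e_i)^{(a)}y$. If $b\geq p$, then $e_i^{(b)}v=0$. If $b<p$, then $e_i^{(b)}=e_i^b/b!$ lies in $S$. Therefore $Sv$ is stable under $\D\otimes k$. As it contains $v$, the claim follows.

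We conclude that the series \eqref{eq_steinberg} is bounded by the right side of \eqref{eq_upper}. Suppose that $\fl_\gamma\neq\fn_\gamma\otimes k$, with $\gamma$ of minimal height. The factors of the two products agree in all smaller heights. Hence the coefficient of $t^\gamma$ in \eqref{eq_steinberg} exceeds the one on the right of \eqref{eq_upper} by $\operatorname{rk}\fn_\gamma-\dim\fl_\gamma>0$, a contradiction.
\end{proof}

After inverting the small primes, we recover the generation statement behind \cite[6.11]{Rou16}.

\begin{corollary}\label{cor_brackets}
For $n\geq2$, the group $\fn_n/\sum_i[e_i,\fn_{n-1}]$ is killed by a power of $M_A!$.
\end{corollary}

\begin{proof}
Put $Z=\Z[1/M_A!]$, and let $\fl\subset\fn\otimes Z$ be the Lie $Z$-subalgebra generated by the $e_i$. It contains every $\ad(e_i)^{(m)}e_j$, because this element vanishes for $m>M_A$. The identity
\[
\ad(e_i)^{(m)}[y,z]=\sum_{a+b=m}\big[\ad(e_i)^{(a)}y,\ad(e_i)^{(b)}z\big]
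\]
then shows that $\fl$ is stable under all the $\ad(e_i)^{(m)}$. By Proposition \ref{prop_generators}, we get $\fl=\fn\otimes Z$. The quotient in the statement is thus a finitely generated abelian group that vanishes after tensoring with $Z$.
\end{proof}

\subsection{Proof of density}\label{sec_proof}
As in Rousseau's argument, we proceed by induction on the height.

\begin{proof}[Proof of Theorem \ref{thm_density}]
The case $n=1$ follows from \eqref{eq_graded}. Let $n\geq2$. The hypothesis on $R$ for $n$ implies the one for $n-1$, so we may assume that $U(R)=E(R)U_n(R)$. Since $U_n(R)$ is central modulo $U_{n+1}(R)$, the subgroup $E(R)U_{n+1}(R)$ is normal, and
\[
C=U(R)/E(R)U_{n+1}(R)
\]
is an abelian group. It is a $\Lambda$-module, and \eqref{eq_graded} presents it as a quotient of $\fn_n\otimes R$. We must show that $C=0$.

For homogeneous $y\in\fn_{n-1}$ and $r\in R$, the commutator of $x_i(1)$ and $\exp_y(r)$ lies in $U_n(R)$, and its class in $\fn_n\otimes R$ is $[e_i,y]\otimes r$. Commutators vanish in $C$. By Corollary \ref{cor_brackets}, the module $C$ is therefore killed by a power of $M_A!$.

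Suppose that $C\neq0$, and choose a maximal ideal $\fm\subset\Lambda$ with $C_\fm\neq0$. Then $M_A!\in\fm$, so $\Lambda/\fm$ has characteristic $0<p\leq M_A$. By Lemma \ref{lem_rays} and the hypothesis on $R$, any two elements of $\Psi:=\Psi_n(\fm)$ are proportional. Let
\[
\chi\colon U(R)\longrightarrow C_\fm
\]
be the natural homomorphism. We will reach a contradiction by showing that, for every $\alpha\in Q_+$ of height $n$, the image of $\fn_\alpha\otimes R$ in $C_\fm$ is zero. This is clear if $\alpha\notin\Psi$, because $\fp_\alpha$ kills $\fn_\alpha\otimes R$. So assume that $\alpha\in\Psi$. Every element of $\Psi$ is then proportional to $\alpha$.

By Proposition \ref{prop_generators}, the group $\fn_\alpha$ is spanned by nonzero elements of the form $\ad(e_i)^{(m)}y$, where $m\geq1$, $y\in\fn_\beta$ and $\alpha=\beta+m\alpha_i$. Fix one of them. Then $\beta$ and $\alpha_i$ are linearly independent, since otherwise $y$ would be a multiple of $e_i$. Put $y_b=\ad(e_i)^{(b)}y$ for $b\geq0$. It suffices to prove that $\chi(\exp_{y_m}(r))=0$ for all $r\in R$.

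For $0\leq b<m$, no positive multiple of $\beta+b\alpha_i$ is proportional to $\alpha$. Applying Lemma \ref{lem_vanishing} to the set of these multiples, we obtain
\begin{equation}\label{eq_lower}
\chi(\exp_{y_b}(r))=0\qquad\text{for }0\leq b<m.
\end{equation}
Now consider the two elements
\[
g=x_i(1)\exp_y(r)\,x_i(-1)=1+\sum_{a\geq1}\sum_{b\geq0}r^a\ad(e_i)^{(b)}y^{[a]},\qquad h=\prod_{b=0}^m\exp_{y_b}(r).
\]
Both lie in $U_\Theta(R)$, where $\Theta=\{a\beta+b\alpha_i: a\geq1,\ b\geq0\}$. By linear independence, no element $\beta+b\alpha_i$ is a sum of two elements of $\Theta$. Hence taking the component of degree $\beta+b\alpha_i$ is additive on $U_\Theta(R)$. For $0\leq b\leq m$, this component equals $ry_b$ for both $g$ and $h$. It follows that $gh^{-1}\in U_\Xi(R)$, where
\[
\Xi=\{a\beta+b\alpha_i: a\geq2,\ b\geq0\}\cup\{\beta+b\alpha_i: b>m\}.
\]
The set $\Xi$ is closed under addition. If one of its elements is proportional to $\alpha$, then it equals $a\alpha$ for some $a\geq2$, and its height exceeds $n$. So $\Xi$ is disjoint from $\Psi$, and Lemma \ref{lem_vanishing} gives $\chi(g)=\chi(h)$. Using \eqref{eq_lower} and the invariance of $\chi$ under conjugation, we get
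\[
\chi(\exp_{y_m}(r))=\chi(h)=\chi(g)=\chi(\exp_{y_0}(r))=0.
\]
Thus $\fn_n\otimes R$ has zero image in $C_\fm$. This image generates $C_\fm$, so $C_\fm=0$, contrary to the choice of $\fm$.
\end{proof}

\end{document}
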